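# The support problem for semi-abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ and $Q$ be points on semi-abelian varieties over a number field. We determine exactly when the order of $Q$ modulo $v$ divides a fixed multiple of the order of $P$ modulo $v$ for almost all primes $v$. For abelian varieties and tori, this forces a multiple of $Q$ to be a homomorphic image of $P$. In general the answer involves Ribet points and the integral closure of a space of quadratic forms. The classical conclusion holds in dimension at most 4 and in toric rank at most 2. It fails for a point generating a Zariski-dense subgroup of a 5-dimensional semi-abelian variety over $\mathbb Q$. We also solve the $\ell$-adic and radical versions of the problem.

## 1. Introduction

Let $G,G'$ be semi-abelian varieties over a number field $K$, and let $P\in G(K)$, $Q\in G'(K)$. Write $\operatorname{ord}_vP$ for the order of $P$ modulo a prime $v$, and $n_\ell$ for the largest power of a prime $\ell$ dividing $n$. "Almost all" means all but finitely many. The support problem asks what follows from

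$$\operatorname{ord}_vQ\mid \operatorname{ord}_vP\quad\text{for almost all }v. \tag{SP}$$

Let $G_P$ be the Zariski closure of $\mathbb ZP$, and call $P$ *dense* if $G_P=G$. Write $Q\preceq P$ if there are a homomorphism $\varphi:G_P\to G'$ and an integer $n\ge1$ with $\varphi(P)=nQ$. Such a $\varphi$ is determined by $\varphi(P)$, so it is automatically defined over $K$.

### Previous results

The implication (SP) $\Rightarrow Q\preceq P$ is known in the following cases.

- Corrales-Rodrigáñez and Schoof [CS] proved it for $\mathbb G_m$ and for elliptic curves.
- Khare and Prasad [KP, Theorem 1 of the 2002 version] proved it for abelian varieties with endomorphism ring $\mathbb Z$ and dimension odd, 2 or 6. See also [BGK].
- Larsen [La] proved it for all abelian varieties.
- Perucca [Pe1] proved it for products of abelian varieties and tori. She also showed that the weaker hypotheses in Theorem 1(b) and (c) below suffice, and that under (SP) one can take $n=1$ if $P$ is dense. The constant $n$ is studied further in [DP].

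In these cases a multiple of $\varphi$ extends to $G$. Jossen observed that the version asking for an endomorphism of all of $G$ fails for non-split $G$, because an extension by a torus of dimension greater than one can have endomorphism ring $\mathbb Z$ (see [Pe2, Introduction]). This obstruction concerns extending $\varphi$ from $G_P$ to $G$. To my knowledge, it has remained open whether (SP) implies $Q\preceq P$ for non-split semi-abelian varieties, even for dense $P$.

### New results

Replacing $P$ by a multiple and $G$ by $G_P^0$ changes neither the relation $\preceq$ nor the conditions on orders in Theorem 1. So we assume that $P$ is dense. Let $A$ be the abelian quotient of $G$, and let $p\in A$ be the image of $P$. Fix $\bar K\subset\mathbb C$ and put

$$\Lambda_{\mathbb Z}=\{\alpha\in\operatorname{Hom}_{\bar K}(A,A^\vee):\alpha^\vee=-\alpha\},\qquad \Lambda=\Lambda_{\mathbb Z}\otimes\mathbb Q .$$

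Each $\alpha\in\Lambda$ gives a quadratic form $q_\alpha(a)=\langle a,\alpha a\rangle$ on $H_1(A(\mathbb C),\mathbb Q)$, where $\langle\,,\rangle$ is the Weil pairing. Each $\alpha\in\Lambda_{\mathbb Z}$ gives a *Ribet point* $R_\alpha$ above $p$ on an extension of $A$ by $\mathbb G_m$. These points were introduced in [JR], and we recall them in §2.

For a subspace $S\subset\Lambda$ with basis $\beta_1,\dots,\beta_s\in\Lambda_{\mathbb Z}$, put
$$P^S=(P,R_{\beta_1},\dots,R_{\beta_s}).$$
The choice of basis does not matter for $\preceq$.

Let $L=L(P)\subset\Lambda$ be the span of those $\alpha$ with $R_\alpha\preceq P$, and let $\alpha_1,\dots,\alpha_r\in\Lambda_{\mathbb Z}$ be a basis of $L$. Define subspaces of $\Lambda$ by

$$\overline L=\{\beta: q_\beta\text{ is integral over the ring }\mathbb Q[q_{\alpha_1},\dots,q_{\alpha_r}]\},$$

$$L_\ell=\{\beta:\text{ for some } C,\ |q_\beta(a)|_\ell\le C\max_i|q_{\alpha_i}(a)|_\ell\text{ for all }a\in H_1(A(\mathbb C),\mathbb Q_\ell)\}.$$

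An empty maximum is $0$.

**Theorem 1.** *Let $P\in G(K)$ be dense and let $Q\in G'(K)$ be arbitrary.*

*(a) There is an integer $c\ge1$ with $\operatorname{ord}_vQ\mid c\operatorname{ord}_vP$ for almost all $v$ if and only if $Q\preceq P^{\overline L}$.*

*(b) Fix a prime $\ell$. There is a constant $c$ with $(\operatorname{ord}_vQ)_\ell\le c\,(\operatorname{ord}_vP)_\ell$ for almost all $v$ if and only if $Q\preceq P^{L_\ell}$.*

*(c) There are infinitely many primes $\ell$ such that $\ell\mid\operatorname{ord}_vQ\Rightarrow\ell\mid\operatorname{ord}_vP$ for almost all $v$ if and only if $Q\preceq P^\Lambda$.*

*Each statement remains true with a set of primes of Dirichlet density one in place of almost all $v$.*

Thus (SP) implies $Q\preceq P$ for all $Q$, over all finite extensions of $K$, exactly when $L=\overline L$.

**Theorem 2.** *Let $P$ be dense and assume (SP).*

*(a) If $G'$ is an abelian variety, or if $\dim L\le2$, then $Q\preceq P$. The inequality $\dim L\le 2$ holds whenever $G$ has toric rank at most 2 or dimension at most 4.*

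*(b) If $L=0$, then $Q=\psi(P)$ for some $\psi\in\operatorname{Hom}_K(G,G')$. One has $L=0$ whenever $G$ is isogenous to the product of an abelian variety and a torus, and whenever $\operatorname{End}_{\bar K}A=\mathbb Z$.*

This contains the implications (SP) $\Rightarrow Q\preceq P$ listed above. The bounds 2 and 4 are sharp.

**Theorem 3.** *(a) Over $\mathbb Q$ there are a dense point $P$ on a semi-abelian variety of dimension 5 and toric rank 3, and a point $Q$ on another semi-abelian variety, such that (SP) holds and $Q\not\preceq P$.*

*(b) Over $\mathbb Q(i)$ there is a dense point $P$ on a 6-dimensional semi-abelian variety $G$ with $\operatorname{Hom}_{\overline{\mathbb Q}}(G,\mathbb G_m)=0$ such that, for almost all $v$, the multiplicative order of $2$ modulo $v$ divides $\operatorname{ord}_vP$.*

The proof splits $P$ into Ribet points and a "free" part. The $\ell$-primary component of the reduction of the free part can be prescribed at will (§3). It then determines the orders of the Ribet points through the forms $q_\alpha$ (Lemma 6). So divisibility of orders becomes an inequality between quadratic forms, which we study in §4.

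## 2. Points on extensions of an abelian variety

We work over $\overline{\mathbb Q}\subset\mathbb C$. We enlarge $K$ freely to define finitely many points and maps. This preserves the conditions on orders, including their density-one versions.

Put $d(P)=\dim G_P$. Then $Q\preceq P$ if and only if the projection $G_{(P,Q)}\to G_P$ has finite kernel, that is, $d(P,Q)=d(P)$. The relation $\preceq$ is transitive. Write $P\sim Q$ if $P\preceq Q\preceq P$. Spreading out $\varphi$ shows that, for some $n\geq 1$,

$$Q\preceq P\ \Longrightarrow\ \operatorname{ord}_vQ\mid n\operatorname{ord}_vP\quad\text{for almost all }v. \tag{1}$$

### 2.1. A normal form

Let $\mathcal P$ be the Poincaré biextension of $A\times A^\vee$ by $\mathbb G_m$; see [BE, §§2–3]. Its fibres $\mathcal P(x,y)$ are $\mathbb G_m$-torsors. It has two commuting partial group laws, $+_1$ in $x$ and $+_2$ in $y$, with multiplication maps $[n]_1$ and $[n]_2$. The fibres $\mathcal P(0,y)$ and $\mathcal P(x,0)$ are canonically $\mathbb G_m$, compatibly with both laws. Under $+_1$, the variety $H_y=\mathcal P(\cdot,y)$ is an extension of $A$ by $\mathbb G_m$. Every such extension is uniquely isomorphic to exactly one $H_y$.

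Fix a dense point $p\in A$. The set $\mathcal E_{\mathbb Z}=\mathcal P(p,\cdot)(\overline{\mathbb Q})$ is a divisible group under $+_2$. It classifies extensions of $A$ by $\mathbb G_m$ with a point above $p$, under Baer sum. Put $\mathcal E=\mathcal E(A,p)=\mathcal E_{\mathbb Z}\otimes\mathbb Q$. There is an exact sequence

$$0\to\overline{\mathbb Q}^{\times}\otimes\mathbb Q\to\mathcal E\xrightarrow{\ \mathrm{cl}\ }A^\vee(\overline{\mathbb Q})\otimes\mathbb Q\to0. \tag{2}$$

Let $G$ be an extension of $A$ by a torus $T$ with character group $X$, and let $P\in G$ lie above $p$. Pushing out along characters gives a homomorphism $w_P:X\to\mathcal E_{\mathbb Z}$. Let $W(P)\subset\mathcal E$ be the span of its image.

Conversely, let $W\subset\mathcal E$ be finite-dimensional. Lift a basis of $W$ to elements $w_i\in\mathcal P(p,y_i)$. The point $(w_i)$ on the fibre product of the $H_{y_i}$ over $A$ has associated space $W$. We call it a *point attached to $W$*. For $W=0$ it is $p$.

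**Lemma 4.** *We have $d(P)=\dim A+\dim W(P)$. If $P'$ also lies above $p$ on an extension of $A$ by a torus, then $P'\preceq P$ if and only if $W(P')\subset W(P)$.*

*Proof.* The group $G_P$ surjects onto $A$, so $d(P)=\dim A+\dim(G_P\cap T)$. A character $\chi$ is trivial on $G_P\cap T$ exactly when the image of $G_P$ in $\chi_*G$ maps isomorphically to $A$. This means that the image of $P$ lies on a splitting of $\chi_*G$, that is, $w_P(\chi)=0$. Hence $\dim(G_P\cap T)=\dim W(P)$.

For the second assertion, apply the first to $(P,P')$ on the fibre product over $A$. Its space is $W(P)+W(P')$. ∎

### 2.2. Ribet points

For $x\in A[n]$, $y\in A^\vee[n]$ and any $s\in\mathcal P(x,y)$, the Weil pairing is, up to the choice of sign convention,
$$e_n(x,y)=[n]_1s\,/\,[n]_2s .$$
This description holds in every characteristic [BE, §3]. It gives $e_{mn}(x,y)^m=e_n(mx,my)$ for points killed by $mn$.

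Identify $\mathbb Z_\ell(1)$ with $\mathbb Z_\ell$ using the complex roots of unity $e^{2\pi i/\ell^k}$. The pairings $T_\ell A\times T_\ell A^\vee\to\mathbb Z_\ell$ then come from one perfect pairing $\langle\,,\rangle$ on integral homology, which is invariant under the complex structures. We have $\alpha^\vee=-\alpha$ if and only if $\langle a,\alpha a'\rangle$ is symmetric. In particular $\alpha\mapsto q_\alpha$ is injective on $\Lambda$.

We use *rigidity*: two sections of a $\mathbb G_m$-torsor over an abelian variety that agree at the origin are equal.

Let $\alpha\in\Lambda_{\mathbb Z}$. Since $\mathcal P(x',\alpha x)\cong\mathcal P(x,\alpha^\vee x')$, the torsor $\mathcal P(x,\alpha x')\otimes\mathcal P(x',\alpha x)$ on $A\times A$ is trivial. Let $\tau(x,x')$ be its section with $\tau(0,0)=1$. By rigidity, $\tau$ is additive in $x$ and $\tau(0,x')=1$. Let $r_\alpha(x)\in\mathcal P(x,2\alpha x)$ be the image of $\tau(x,x)$ under $+_2$. Rigidity gives

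$$r_{\alpha+\beta}=r_\alpha+_2r_\beta,\qquad r_\alpha(nx)=[n]_1[n]_2\,r_\alpha(x). \tag{3}$$

The **Ribet point** is $R_\alpha=r_\alpha(p)\in H_{2\alpha p}$.

The map $\alpha\mapsto R_\alpha$ extends to a linear map $\rho:\Lambda\to\mathcal E$ with $\mathrm{cl}(\rho(\alpha))=2\alpha p$. Since $p$ is dense, $\mathrm{cl}\circ\rho$ is injective. By Lemma 4,
$$L(P)=\rho^{-1}(W(P)),\qquad W(P^S)=W(P)+\rho(S).$$

Call $P$ **free** if its image $p$ is dense in $A$ and $w_P(\chi)\notin\rho(\Lambda)$ for every nonzero $\chi\in X$. Equivalently, $P$ is dense and $L(P)=0$.

**Lemma 5.** *Let $P\in G$ be free.*

*(a) Let $\pi:A_1\to A$ be a homomorphism of abelian varieties taking a dense point $p_1$ to $p$. Then $(P,p_1)\in G\times_AA_1$ is free.*

*(b) If $P'\in G$ and $nP'=P$ with $n\ge1$, then $P'$ is free.*

*Proof.* (a) The map $\pi$ is surjective, so $\pi^\vee$ has finite kernel. By (2), the pullback $\pi^*:\mathcal E(A,p)\to\mathcal E(A_1,p_1)$ is injective.

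Suppose $\pi^*w=\rho(\alpha')$ with $\alpha'\in\Lambda(A_1)$. Then $2\alpha'p_1=\pi^\vee\mathrm{cl}(w)$. Let $\iota$ be the inclusion of $(\ker\pi)^0$. We get $\iota^\vee\alpha'p_1=0$, so $\iota^\vee\alpha'=0$ by density, and $\alpha'\iota=0$ by duality. By Poincaré reducibility, $\alpha'=\pi^\vee\alpha\pi$ for a unique $\alpha\in\operatorname{Hom}(A,A^\vee)\otimes\mathbb Q$, and uniqueness gives $\alpha\in\Lambda$. Rigidity gives $\rho(\alpha')=\pi^*\rho(\alpha)$, so $w=\rho(\alpha)$. Applying this to $w=w_P(\chi)$ proves (a).

(b) Let $p'$ be the image of $P'$ in $A$. The homomorphism $G\to G\times_{A,[n]}A$, $x\mapsto(nx,\bar x)$, induces $[n]$ on $T$ and the identity on $A$. It sends $P'$ to $(P,p')$. So $w_{P'}(n\chi)=w_{(P,p')}(\chi)$, and (a) applies. ∎

### 2.3. Orders of Ribet points

Give $V_\ell G=T_\ell G\otimes\mathbb Q_\ell$ the sup norm with unit ball $T_\ell G$. Let $\bar v$ be a place of $\bar K$ above a good prime $v\nmid\ell$. Reduction identifies $V_\ell G/T_\ell G=G[\ell^\infty]$ with the $\ell$-power torsion of the reduced group. We say that $\eta\in V_\ell G$ *represents $P$ at $\bar v$* if its class is the $\ell$-primary component of the reduction of $P$. In that case $(\operatorname{ord}_vP)_\ell=\max(1,\|\eta\|)$.

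**Lemma 6.** *Let $\alpha\in\Lambda_{\mathbb Z}$. For all $v$ outside a finite set independent of $\ell$, the following holds. If $v\nmid\ell$ and $a\in V_\ell A$ represents $p$ at $\bar v$, then*
$$(\operatorname{ord}_vR_\alpha)_\ell=\max\big(1,\|a\|,|q_\alpha(a)|_\ell\big).$$
*If $v\mid\ell$, then $(\operatorname{ord}_vR_\alpha)_\ell=(\operatorname{ord}_vp)_\ell$. In particular $\operatorname{ord}_vR_\alpha\mid(\operatorname{ord}_vp)^2$.*

*Proof.* Spread out $A$, $\alpha$ and $\tau$. Let $x$ be the reduction of $p$ and $n$ its order. Over the algebraic closure of the residue field, choose $s\in\mathcal P(x,\alpha x)$ with $s\otimes s=\tau(x,x)$. Additivity in the first variable gives $([n]_1s)([n]_2s)=\tau(0,x)=1$. Hence
$$[n]_1r_\alpha(x)=([n]_1s)^2=e_n(x,\alpha x).$$
This is a form of [BE, Proposition 3.3], which is also applied to orders of reductions in [ND]. It shows that
$$\operatorname{ord}_vR_\alpha=n\cdot\operatorname{ord}e_n(x,\alpha x).$$
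The last factor is prime to the residue characteristic, which settles the case $v\mid\ell$.

Suppose $v\nmid\ell$. Write $n=\ell^km$ with $\ell^k=\max(1,\|a\|)$, and let $x_\ell$ be the $\ell$-primary component of $x$. Then $e_n(x,\alpha x)^m=e_{\ell^k}(x_\ell,\alpha x_\ell)^{m^2}$. Its order equals the order of $q_\alpha(\ell^ka)$ in $\mathbb Z_\ell/\ell^k$, which is $\max(1,\ell^{-k}|q_\alpha(a)|_\ell)$. Multiplying by $\ell^k$ gives the formula. ∎

## 3. Prescribing the reductions of a free point

Let $z$ be a $K$-point of a semi-abelian variety $M$. Choose points $z_k$ with $z_0=z$ and $\ell z_{k+1}=z_k$. The Kummer cocycle is $\kappa_z(\sigma)=(\sigma z_k-z_k)_k\in T_\ell M$. We use the following theorem of Ribet [Ri] and Bertrand [Be, Theorem 2].

**Kummer theorem.** *If $M$ is the product of an abelian variety and a torus, and $z\in M(K)$ is dense, then for every prime $\ell$ the image of $\operatorname{Gal}(\bar K/K(M[\ell^\infty]))$ under $\kappa_z$ is open in $T_\ell M$.*

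**Proposition 7.** *Let $P\in G(K)$ be free, with $T$ split over $K$. Let $\ell$ be a prime and $\eta\in V_\ell G$. There is a set of primes $v$ of positive density, each having a place $\bar v$ at which $\eta$ represents $P$.*

For split $G$, results of this kind are due to Pink [Pi] and Perucca [Pe3]. Step 1 below follows ideas of [Ri] and [JR], and is closely related to Jossen's description of the unipotent part of the Galois image [Jo]. We give a direct proof.

*Proof.* Let $g(\sigma)$ be the action of $\sigma$ on $V_\ell G$. Put $b=\kappa_P$, and let $\kappa_p$ be its image in $T_\ell A$. Put
$$N=\operatorname{Gal}\big(\bar K/K(A[\ell^\infty],\mu_{\ell^\infty})\big),\qquad
\Theta=\{b(\sigma):g(\sigma)=1,\ \kappa_p(\sigma)=0\}.$$
Then $\Theta$ is a closed subgroup of $T_\ell T$.

**Step 1: $\Theta$ is open in $T_\ell T$.** We may enlarge $K$ in this step. If $A=0$, the claim is the Kummer theorem. So assume $A\ne0$.

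Let $y_\chi\in A^\vee(K)$ be the class of $\chi_*G$. Let $z$ be the point whose coordinates are $p$ and the $y_\chi$, for $\chi$ in a basis of $X$. Choose $m\geq1$ such that $mz$ is dense in an abelian variety $B$. The coordinate projections give a surjection $\pi:B\to A$ and homomorphisms $\gamma_\chi:B\to A^\vee$, additive in $\chi$, with $\pi(mz)=mp$ and $\gamma_\chi(mz)=my_\chi$. Define
$$X_1=\{\chi\in X\otimes\mathbb Q:\ \langle\pi u',\gamma_\chi u\rangle=\langle\pi u,\gamma_\chi u'\rangle\text{ for all }u,u'\in H_1(B(\mathbb C),\mathbb Q)\}.$$

Let $\chi\in X_1$. If $\pi u=0$, then $\gamma_\chi u=0$, because $\pi$ is surjective and the pairing is perfect. So $\gamma_\chi=2\alpha\pi$ with $\alpha\in\operatorname{Hom}(A,A^\vee)\otimes\mathbb Q$, and the defining identity gives $\alpha\in\Lambda$. Evaluating at $mz$ gives $y_\chi=2\alpha p$ modulo torsion. After scaling, we obtain a basis $\chi_1,\dots,\chi_\nu\in X$ of $X_1$ with
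$$w_P(\chi_j)=\delta_j\cdot R_{\beta_j},\qquad \beta_j\in\Lambda_{\mathbb Z},\quad \delta_j\in\overline{\mathbb Q}^\times .$$
Since $P$ is free, the $\delta_j$ are multiplicatively independent. An abelian variety and a torus have no nontrivial common quotient, so $(mz,\delta_1,\dots,\delta_\nu)$ is dense in $B\times\mathbb G_m^\nu$.

Enlarge $K$ to define all these objects. The $\ell$-power torsion of $B\times\mathbb G_m^\nu$ generates the fixed field of $N$. By the Kummer theorem,

$$(\kappa_{mz},\kappa_{\delta_1},\dots,\kappa_{\delta_\nu})(N)\ \text{ is open in }\ T_\ell B\times\mathbb Z_\ell^\nu. \tag{4}$$

Next, let $\sigma\in N$, and let $t\in T_\ell G$ have image $\bar t\in T_\ell A$. Then $(g(\sigma)-1)t\in T_\ell T$, and

$$\chi\big((g(\sigma)-1)t\big)=-\langle\bar t,\kappa_{y_\chi}(\sigma)\rangle. \tag{5}$$

To check this, take $n=\ell^k$, $x\in A[n]$ and $y'$ with $ny'=y_\chi$. Choose $s\in\mathcal P(x,y')$ with $[n]_1s=1$. Then $[n]_2s$ is an $n$-torsion point of $H_{y_\chi}$ above $x$. Write $\sigma s=s+_2s'$ with $s'\in\mathcal P(x,\sigma y'-y')$. Then $[n]_1s'=1$, so $\sigma$ multiplies $[n]_2s$ by $[n]_2s'=e_n(x,\sigma y'-y')^{-1}$. This proves (5).

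Now let $\xi\in X\otimes\mathbb Q_\ell$ vanish on $\Theta$. We must show that $\xi=0$.

For $\sigma,\sigma'\in N$, the maps $g(\sigma)$ and $g(\sigma')$ commute. So the commutator $\theta$ of $\sigma$ and $\sigma'$ has $g(\theta)=1$, and
$$b(\theta)=b(\sigma\sigma')-b(\sigma'\sigma)=(g(\sigma)-1)b(\sigma')-(g(\sigma')-1)b(\sigma)\in\Theta .$$
Put $u=\kappa_{mz}(\sigma)$ and $u'=\kappa_{mz}(\sigma')$. Applying $\xi$ and (5) gives $\langle\pi u',\gamma_\xi u\rangle=\langle\pi u,\gamma_\xi u'\rangle$. By (4), this holds for all $u,u'\in V_\ell B$. The equations defining $X_1$ are linear over $\mathbb Q$, so $\xi\in X_1\otimes\mathbb Q_\ell$.

Finally, take $\sigma\in N$ with $\kappa_{mz}(\sigma)=0$. Then $\kappa_p(\sigma)=0$, and $g(\sigma)=1$ by (5), so $b(\sigma)\in\Theta$. Moreover $\sigma$ fixes every $p'$ with $\ell^kp'=p$. By (3), the point $[\ell^k]_2r_{\beta_j}(p')$ is an $\ell^k$-division point of $R_{\beta_j}$, and it is fixed by $\sigma$. Hence $\chi_j(b(\sigma))=\kappa_{\delta_j}(\sigma)$. By (4), the image of $\Theta$ under $(\chi_1,\dots,\chi_\nu)$ is open in $\mathbb Z_\ell^\nu$. Therefore $\xi=0$.

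**Step 2: producing a Galois element.** When $g(\sigma)-1$ is invertible, put
$$\eta(\sigma)=(g(\sigma)-1)^{-1}b(\sigma).$$
Call $\sigma$ *regular* if no eigenvalue of $g(\sigma)$ is a root of unity. Frobenius elements at good primes not dividing $\ell$ are regular, by Weil's theorem. For regular $\sigma$, the cocycle relation gives $\eta(\sigma^k)=\eta(\sigma)$ for $k\ge1$. Also $g(\sigma)^{j!}\to1$ as $j\to\infty$. We find a regular $\sigma$ with $\eta(\sigma)=\eta$. Bars denote images in $V_\ell A$.

Start with any regular $\sigma_0$. The group $\kappa_p(N)$ is open in $T_\ell A$. So for suitable $k\geq1$ there is $\theta_0\in N$ with
$$\kappa_p(\theta_0)=(\sigma_0^k-1)\big(\bar\eta-\overline{\eta(\sigma_0)}\big).$$
The element $\sigma_1=\theta_0\sigma_0^k$ acts like $\sigma_0^k$ on $V_\ell A$ and $V_\ell T$, so it is regular. It satisfies $\kappa_p(\sigma_1)=(\sigma_1-1)\bar\eta$. Thus $\eta-\eta(\sigma_1)\in V_\ell T$.

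By Step 1, for suitable $k'\geq1$ there is $\theta_1$ with $g(\theta_1)=1$ and
$$b(\theta_1)=(g(\sigma_1)^{k'}-1)(\eta-\eta(\sigma_1)).$$
Then $\sigma=\theta_1\sigma_1^{k'}$ is regular and $\eta(\sigma)=\eta$.

**Step 3: Chebotarev.** Let $\sigma$ be a Frobenius element at a good place $\bar v\nmid\ell$. The $\ell$-primary components of the reductions of the division points $P_k$ form a compatible sequence. This sequence is an element $\eta'\in V_\ell G$ that represents $P$. Taking $\ell$-primary components in $\sigma P_k-P_k$ gives $b(\sigma)=(g(\sigma)-1)\eta'$. So $\eta(\sigma)$ represents $P$ at $\bar v$.

The affine representation $(g,b)$ is unramified outside a finite set of primes. In its image, the conditions that $g(\sigma)-1$ be invertible and $\eta(\sigma)\in\eta+T_\ell G$ define an open set. This set is nonempty by Step 2. Chebotarev's theorem finishes the proof. ∎

## 4. Two lemmas on quadratic forms

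Let $q,q_1,\dots,q_r\in\mathbb Q[x_1,\dots,x_m]$ be quadratic forms. By taking homogeneous parts, one sees that integrality of $q$ over the ring $\mathbb Q[q_1,\dots,q_r]$, and integrality over the ideal $I=(q_1,\dots,q_r)$, are both equivalent to an identity

$$q^n+\sum_{j=1}^nF_j(q_1,\dots,q_r)\,q^{n-j}=0, \tag{6}$$

with $F_j$ homogeneous of degree $j$ over $\mathbb Q$.

**Lemma 8.** *(a) If $q$ is integral, there is an integer $c\ge1$ such that $|c\,q(a)|_\ell\le\max_i|q_i(a)|_\ell$ for all $\ell$ and all $a\in\mathbb Q_\ell^m$.*

*(b) If $q$ is not integral, there is a prime $\ell$ for which no inequality $|q|_\ell\le C\max_i|q_i|_\ell$ holds on $\mathbb Q_\ell^m$.*

*In particular $\overline L=\bigcap_\ell L_\ell$.*

*Proof.* (a) For suitable $c$, the form $cq$ satisfies an identity (6) with the $F_j$ defined over $\mathbb Z$. Apply the ultrametric inequality.

(b) We use the valuative criterion [HS, Theorem 6.8.3]: an element of a Noetherian domain is integral over an ideal $I$ if and only if it lies in $IV$ for every discrete valuation ring $V$ between the domain and its fraction field.

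So there is such a $V$ with $q\notin IV$. Its completion is $k[[t]]$ for a field $k$ of characteristic zero. We obtain $\gamma\in k[[t]]^m$ and $e\geq0$ such that every $q_i(\gamma)$ is divisible by $t^{e+1}$, while $q(\gamma)$ has nonzero coefficient at $t^e$.

These conditions are finitely many equations and one inequation over $\mathbb Q$, in finitely many coefficients of $\gamma$. By the Nullstellensatz we may take $\gamma\in F[t]^m$ for a number field $F$. Choose $\ell$ such that $F$ embeds in $\mathbb Q_\ell$. At $a=\gamma(\ell^j)$, the ratio $\max_i|q_i(a)|_\ell/|q(a)|_\ell$ tends to $0$ as $j\to\infty$. ∎

**Lemma 9.** *If $\dim L\le2$, then $\overline L=L$.*

*Proof.* If $r=0$, then (6) gives $q=0$. If $r=1$, it shows that the rational function $q/q_1$ is algebraic over $\mathbb Q$, hence constant.

Let $r=2$ and suppose $\beta\in\overline L\setminus L$. The forms $q_{\alpha_1},q_{\alpha_2},q_\beta$ are linearly independent over $\mathbb C$ and satisfy (6). So the closure of the image of the rational map they define to $\mathbb P^2$ is an irreducible curve $C$ that is not a line.

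Restrict the map to a complex projective line on which it is nonconstant. The restriction has dense image in $C$, so the three restricted forms are independent. Hence the complex span of the original forms has a basis $f_1,f_2,f_3$ restricting to $s^2,st,t^2$. It follows that $C$ is a conic and $f_1f_3=f_2^2$ identically.

If $f_1$ were squarefree, it would divide $f_2$, contradicting independence. So $f_1=\lambda^2$ for a nonzero linear form $\lambda$. Every $q_\alpha$ is invariant under the complex structure $J$ of $H_1(A(\mathbb C),\mathbb R)$. Therefore $\lambda\circ J=\pm\lambda$, which contradicts $J^2=-1$. ∎

## 5. Proofs of Theorems 1 and 2

### Theorem 1: the relations imply the conditions on orders

Put $R=(p,R_{\alpha_1},\dots,R_{\alpha_r})$, so that $R\preceq P$. Let $\beta\in\Lambda_{\mathbb Z}$. For almost all $v$ we have the following.

- If $\beta\in\overline L$, then $\operatorname{ord}_vR_\beta\mid c\operatorname{ord}_vR$ for a fixed $c$, by Lemmas 6 and 8(a).
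- If $\beta\in L_\ell$, then $(\operatorname{ord}_vR_\beta)_\ell\le c\,(\operatorname{ord}_vR)_\ell$ for a fixed $c$, by Lemma 6.
- In all cases, $\operatorname{ord}_vR_\beta\mid(\operatorname{ord}_vP)^2$.

Together with (1), these give the "if" parts of (a), (b) and (c). In case (c) we obtain $\operatorname{ord}_vQ\mid c\,(\operatorname{ord}_vP)^2$, so every $\ell\nmid c$ works.

### Theorem 1: the conditions on orders imply the relations

Assume that the condition in (b) or (c) holds on a set of density one. The condition in (a) implies the one in (b) for every $\ell$.

Write $W=W(P)=W_0\oplus\rho(L)$, and let $P_0\in G_0$ be a point attached to $W_0$. Then $P_0$ is free. By Lemma 4,
$$P\sim Y:=(P_0,R_{\alpha_1},\dots,R_{\alpha_r}).$$

**Claim.** *Let $Z\preceq(P,Q)$ be a free point, and let $f:G_Z\to G_0$ be a homomorphism with $f(Z)=P_0$. Then $\ker f$ is finite.*

By (1), there is $c_0$ such that, for almost all $v$,
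$$\operatorname{ord}_vP\mid c_0\operatorname{ord}_vY,\qquad \operatorname{ord}_vZ\mid c_0\operatorname{lcm}(\operatorname{ord}_vP,\operatorname{ord}_vQ).$$
Suppose $\ker f$ is infinite. Then it contains a point $u$ of order $\ell^k$, for any $\ell$ and $k$. By Proposition 7, $u$ is the $\ell$-primary component of the reduction of $Z$ at some $\bar v\mid v$, for a set of $v$ of positive density.

At these places $(\operatorname{ord}_vZ)_\ell=\ell^k$, while $0$ represents $P_0$ and $p$. Lemma 6 gives $(\operatorname{ord}_vY)_\ell=1$. Under (b), this is a contradiction for large $k$. Under (c), it is a contradiction for $k=1$ and one of the given primes $\ell$ with $\ell\nmid c_0$. This proves the claim.

**Step 1: the abelian part.** Let $p_Q$ be the image of $Q$ in the abelian quotient $A'$ of $G'$. We show that $p_Q\preceq p$.

For this step only, replace $P$ and $Q$ by a common multiple, and form $P_0$ and $Y$ for the new $P$. This changes neither the hypothesis nor the assertion. We may then assume that $p_1=(p,p_Q)$ is dense in an abelian subvariety $A_1\subset A\times A'$.

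By Lemma 5(a), the point $Z=(P_0,p_1)\in G_0\times_AA_1$ is free, and clearly $Z\preceq(P,Q)$. By the claim, $A_1\to A$ has finite kernel. So $p_Q\preceq p$.

**Step 2: the toric part.** Choose $h:A\to A'$ and $n\ge1$ with $h(p)=np_Q$. The point $(nQ,p)\in G'\times_{A'}A$ lies above $p$ on an extension of $A$ by a torus. So $(P,Q)$ is equivalent to a point attached to the space $W'=W+W(nQ,p)\subset\mathcal E$.

Suppose that some $w\in W'$ lies outside $W+\rho(\Lambda)$. Then $(W_0\oplus\mathbb Qw)\cap\rho(\Lambda)=0$. Adjoining a lift of $w$ to $P_0$ gives a free point $Z\preceq(P,Q)$, and the projection $G_Z\to G_0$ has kernel $\mathbb G_m$. This contradicts the claim.

Hence $W\subset W'\subset W+\rho(\Lambda)$. With $S=\rho^{-1}(W')$, we get $W'=W+\rho(S)$, that is,
$$(P,Q)\sim P^S.$$
This proves (c).

**Step 3: the Ribet part.** Assume the condition in (b), and let $\beta\in S\cap\Lambda_{\mathbb Z}$. Since $R_\beta\preceq(P,Q)$ and $P\sim Y$, there is a constant $C$ with
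$$(\operatorname{ord}_vR_\beta)_\ell\le C\,(\operatorname{ord}_vY)_\ell$$
on a set of density one.

Let $a\in V_\ell A$. The map $T_\ell G_0\to T_\ell A$ is a split surjection of $\mathbb Z_\ell$-modules, so $a$ has a lift $\eta\in V_\ell G_0$ with $\|\eta\|=\|a\|$. By Proposition 7, $\eta$ represents $P_0$ at some $\bar v\mid v$ for a set of $v$ of positive density. Lemma 6 then gives
$$|q_\beta(a)|_\ell\le C\max\big(1,\|a\|,|q_{\alpha_1}(a)|_\ell,\dots,|q_{\alpha_r}(a)|_\ell\big).$$
The constant $C$ does not depend on $a$. Replace $a$ by $\ell^{-j}a$, divide by $\ell^{2j}$, and let $j\to\infty$. We obtain
$$|q_\beta(a)|_\ell\le C\max_i|q_{\alpha_i}(a)|_\ell .$$
Thus $S\subset L_\ell$, which proves (b).

The space $S$ does not depend on $\ell$. Under the condition in (a), Lemma 8 therefore gives $S\subset\bigcap_\ell L_\ell=\overline L$. This proves (a). ∎

### Proof of Theorem 2

(a) If $G'$ is an abelian variety, Step 1 gives $Q\preceq p\preceq P$. If $\dim L\le2$, Theorem 1(a) and Lemma 9 give $Q\preceq P^L\sim P$.

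We have $\dim L\le\dim W(P)=\dim T$. If $\dim G\le4$ and $\dim T\ge3$, then $\dim A\le1$. In that case $\dim\Lambda\le1$, because the $J$-invariant quadratic forms on a real plane form a line. So $\dim L\le2$ in both stated cases.

(b) We follow the division argument of [KP] and [Pe1, Proposition 9]. By (a), $\varphi(P)=nQ$ for some $\varphi:G\to G'$ and $n\geq1$. Choose $P'$ with $nP'=P$, and put $t=Q-\varphi(P')\in G'[n]$. By Lemma 5(b), $P'$ is free.

Let $\ell\mid n$, and let $u\in G[n]$ have $\ell$-power order. By Proposition 7, there is a good place $\bar v\nmid\ell$ at which the divisibility in (SP) holds and the reduction of $P'$ has $\ell$-primary component $u$. There $P$ has order prime to $\ell$, and hence so does $Q$. Reduction is injective on $\ell$-power torsion, so $\varphi(u)+t_\ell=0$, where $t_\ell$ is the $\ell$-primary component of $t$.

Taking $u=0$ gives $t_\ell=0$, and then $\varphi(u)=0$ for all such $u$. Thus $t=0$ and $\varphi$ kills $G[n]$. So $\varphi=n\psi$ and $Q=\psi(P)$. Since $P$ is dense, $\psi$ is defined over $K$.

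If $G$ is isogenous to the product of an abelian variety and a torus, then $\mathrm{cl}$ vanishes on $W(P)$. Since $\mathrm{cl}\circ\rho$ is injective, $L=0$. If $\operatorname{End}_{\bar K}A=\mathbb Z$, then $\operatorname{Hom}(A,A^\vee)\otimes\mathbb Q$ is spanned by a polarization, so $\Lambda=0$. ∎

## 6. Proof of Theorem 3

Let $E$ be the curve $y^2=x^3-82x$, which has complex multiplication by $\mathbb Z[i]$. Put
$$p_1=(-1,9),\qquad p_2=(-8,12).$$
The torsion subgroup of $E(\mathbb Q)$ is generated by $(0,0)$ [Si, Proposition X.6.1]. The descent homomorphism $E(\mathbb Q)\to\mathbb Q^\times/\mathbb Q^{\times2}$ sends $p_1,p_2,(0,0)$ to the independent classes $-1,-2,-82$. So $p_1,p_2$ are independent over $\mathbb Z$. Adding and subtracting the complex conjugate of a relation shows that they are also independent over $\mathbb Z[i]$. Hence $p=(p_1,p_2)$ is dense in $A=E^2$.

Identify $A^\vee$ with $A$ by the product polarization, and $H_1(A(\mathbb C),\mathbb Z)$ with $\mathbb Z[i]^2$. Up to sign, the pairing of $(z,w)$ and $(z',w')$ is $\operatorname{Im}(\bar zz'+\bar ww')$. The skew-Hermitian matrices

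$$\alpha_0=\begin{pmatrix}i&0\\0&i\end{pmatrix},\quad
\alpha_1=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
\alpha_2=\begin{pmatrix}0&i\\i&0\end{pmatrix},\quad
\alpha_3=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$

are linearly independent elements of $\Lambda_{\mathbb Z}$, defined over $\mathbb Q(i)$. Up to a common sign, their quadratic forms are
$$q_0=|z|^2+|w|^2,\quad q_1=|z|^2-|w|^2,\quad q_2=2\operatorname{Re}(\bar zw),\quad q_3=2\operatorname{Im}(\bar zw).$$
As polynomials in the four real coordinates, they satisfy the Hopf identity
$$q_0^2=q_1^2+q_2^2+q_3^2.$$
Therefore $|q_0(a)|_\ell\le\max_{1\le j\le3}|q_j(a)|_\ell$ for every prime $\ell$ and every $a\in V_\ell A$.

Let $P=(R_{\alpha_1},R_{\alpha_2},R_{\alpha_3})$, on the fibre product of the three extensions over $A$, and let $Q=R_{\alpha_0}$. By Lemma 6,

$$\operatorname{ord}_vQ\mid\operatorname{ord}_vP\quad\text{for almost all primes }v\text{ of }\mathbb Q(i). \tag{7}$$

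The four elements $\rho(\alpha_j)$ are independent. By Lemma 4, $P$ is dense in an extension of $E^2$ by $\mathbb G_m^3$, and $Q\not\preceq P$.

(a) To descend to $\mathbb Q$, regard $P$ and $Q$ as rational points on the Weil restrictions from $\mathbb Q(i)$ to $\mathbb Q$. The order modulo a good rational prime is the least common multiple of the orders at the primes above it, so (SP) persists.

Over $\overline{\mathbb Q}$ these points are $(P,P^c)$ and $(Q,Q^c)$, where $c$ is complex conjugation. Conjugation fixes $A$ and $p$, and sends each $\alpha_j$ to $\pm\alpha_j$. Hence $P^c\sim P$ and $Q^c\sim Q$.

Multiply both rational points by a common positive integer, so that the first has connected Zariski closure. This preserves (SP) and the failure of $\preceq$. The closure is a semi-abelian variety over $\mathbb Q$ of dimension 5 and toric rank 3.

(b) Let $P^*=(P,R_{\alpha_0}+\iota(2))$, where $\iota$ is the inclusion of $\mathbb G_m$ in $H_{2\alpha_0p}$. This point lies on the fibre product $G^*$ of all four extensions, which has dimension 6. The four classes $2\alpha_jp\in A^\vee$ are independent. So $P^*$ is dense by Lemma 4. For the same reason no nonzero character of the toric part extends to $G^*$, and hence $\operatorname{Hom}(G^*,\mathbb G_m)=0$.

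For almost all $v$, if $n$ kills $P^*$ modulo $v$, then it kills $P$, and so it kills $R_{\alpha_0}$ by (7). Hence $2^n\equiv1\pmod v$. ∎

**Remark.** The three conditions in Theorem 1 are equivalent for products of abelian varieties and tori, by [Pe1]. In general they are distinct. With the notation above:

- The pair $P=p$, $Q=R_{\alpha_0}$ satisfies the condition in (c). It fails the condition in (b) for every $\ell$, since $L_\ell=0$.
- The pair $P=R_{\alpha_0}$, $Q=R_{\alpha_1}$ satisfies the condition in (b) for $\ell=2$, because the sum of four squares is anisotropic over $\mathbb Q_2$. It fails the condition in (a), by Lemma 9.
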